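\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\m}{^{-1}}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\set}[1]{\{ #1 \}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PP}{P}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Farey polygons and the Serret theorem]{Slow continued fractions,
Farey polygons,\\ and the Serret theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Serret, the tail of the regular continued fraction of an
irrational number is a complete invariant of its $\PGL_2\Zbb$-orbit. Panti
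determined what survives of this statement for slow continued fraction
algorithms: the branches of such an algorithm generate a subgroup of index at
most $8$, all indices from $1$ to $8$ occur, and the number of tails in an
orbit of the subgroup is at most the defect of the algorithm.

We give short proofs of these results, without transducers and without a case
analysis of Schreier graphs. The images of a single geodesic under the subgroup
cut the Farey tessellation into finite polygons. There are at most two of them
up to equivalence, and each contributes at most $4$ to the index. The bound on
the number of tails follows from one comparison of nested intervals.
\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 11A55; 20H05.}

\maketitle

\section{Introduction}\label{sec:intro}

Two irrational numbers lie in the same orbit of $\PGL_2\Zbb$ precisely when
their regular continued fractions agree after a finite initial block is deleted
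from each. This is Serret's theorem~\cite[\S16]{serret},
\cite[\S10.11]{hardywright}. A short proof is in~\cite{bauval}, a quantitative
form in~\cite{bengoechea}, and a version for even continued fractions
in~\cite{shortwalker}.

Panti~\cite{panti} studied the same question for all slow continued fraction
algorithms, a class whose accelerations include the regular, ceiling, even, and
odd expansions. Linden~\cite{linden} later applied this work to representations
of Cuntz algebras. For such an algorithm $\PGL_2\Zbb$ has to be replaced by the
group $\Sigma$ generated by the branches, and even then one orbit may carry
several tails. The main result of~\cite{panti} bounds both discrepancies. Its
first half, \cite[Theorem~4.1]{panti}, says that the possible indices of
$\Sigma$ are exactly $1,\ldots,8$. It is proved by folding a graph attached to
the algorithm onto the Schreier graph of $\Sigma$, and then reconstructing the
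latter vertex by vertex, in five cases and several subcases. The second half,
\cite[Theorem~5.3]{panti}, bounds the number of tails in a $\Sigma$-orbit by an
explicit integer, the defect. It is proved by a three-stage analysis of the
runs of a transducer. We know of no other proofs in the literature.

Here we prove both halves in full, starting from the classical facts listed
below. In~\S\ref{sec:slow} we recall the definitions and show that every
infinite chain of Farey arcs contains a $\Sigma$-image of $[0,\infty]$. This is
essentially observation~(B) of~\cite[\S4]{panti}, for which we give a direct
argument. The new step comes in~\S\ref{sec:cells}: the $\Sigma$-images of the
imaginary axis cut the hyperbolic plane into finite polygons, and the
stabilizer of each polygon is transitive on its sides. This replaces the whole
case analysis, and in~\S\ref{sec:index} we get the bound $8$ by counting
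triangles. There we also write down an algorithm for each index. Finally,
\S\ref{sec:tails}, which is independent of the preceding lemmas, bounds the
number of tails. We do not revisit the decision criterion and the
almost-everywhere statement with which~\cite{panti} ends.

Our tools are familiar ones. Cutting a tree along one orbit of edges is a basic
device of Bass--Serre theory~\cite{serre}, and polygons in the Farey
tessellation were used by Kulkarni~\cite{kulkarni} to describe subgroups of the
modular group. The examples in~\S\ref{sec:index} are in the spirit of the
Bowen--Series maps~\cite{bowenseries}, and we analyze them by Klein's ping-pong
argument~\cite[\S II.B]{delaharpe}. The proof in~\S\ref{sec:tails} ends with
the pigeonhole principle in the same finite set as Panti's does; what changes
is the way of getting there. It resembles the counting of the parses of a word
in the theory of prefix codes~\cite{codes}.

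We keep the notation of~\cite{panti}. The group $\Pi=\PGL_2\Zbb$ acts on the
circle $\PP^1\Rbb$ by $x\mapsto M*x$, and isometrically on the hyperbolic
upper half-plane. We set $\Delta=[0,\infty]$ and
\[
L*x=\frac{x}{x+1},\qquad N*x=x+1,\qquad F*x=\frac1x .
\]
Let $e$ be the geodesic with endpoints $0,\infty$. The $\Pi$-images of $e$ are
the \newword{edges}, and the $\Pi$-images of $\Delta$ are the \newword{arcs}.
The endpoints of an edge divide the circle into two arcs; if $I$ is one of
them, we write $I'$ for the other. We use the following standard properties of
the Farey tessellation (see, e.g., \cite{hatcher}, \cite{series}).
\begin{enumerate}
\item $\Pi$ is generated by $L$ and $F$, and $N=FLF$. The stabilizer of
$\Delta$ is $\set{1,F}$.
\item The edges divide the plane into ideal \newword{triangles}, whose
adjacency graph is a trivalent tree, the \newword{dual tree}. The group $\Pi$
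acts simply transitively on \newword{ordered triangles}, that is, triangles
with an ordering of the vertices. Hence the stabilizer of a triangle has order
$6$, and that of an edge has order~$4$.
\item The \newword{halves} of the arc $M*\Delta$ are $ML*\Delta$ and
$MN*\Delta$. A \newword{chain} is a sequence of arcs, each a half of the
preceding one. If we walk in the dual tree without backtracking and record, at
each edge we cross, the arc lying ahead, we obtain a chain.
\item The arcs contained in $\Delta$, also called unimodular intervals, form
under halving a binary tree with root $\Delta$. Two of them are nested or have
disjoint interiors. Those containing a given irrational $\alpha\in\Delta$ form
an infinite chain, which shrinks to $\alpha$.
\end{enumerate}

\section{Slow algorithms and their marked arcs}\label{sec:slow}

We say that some arcs \newword{partition} a set if the set is their union and
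their interiors are pairwise disjoint.

\begin{definition}
Let $n\ge2$, and let $A_0,\ldots,A_{n-1}\in\Pi$ be such that the arcs
$\Delta_a=A_a*\Delta$ partition $\Delta$. The \newword{slow continued fraction
algorithm} with \newword{inverse branches} $A_a$ is the map $T:\Delta\to\Delta$
that equals $A_a\m$ on $\Delta_a$. The subgroup of $\Pi$ generated by the $A_a$
is denoted by $\Sigma_T$, or simply by $\Sigma$.
\end{definition}

The map $T$ may be two-valued at the endpoints of the $\Delta_a$. This is
harmless, since we apply it only to irrational numbers.

\begin{example}\label{ex:regular}
The inverse branches $LF,N$ give the slow form of the regular continued
fraction. As $LF=FN$, we have $F,N\in\Sigma$, so $\Sigma=\Pi$.
\end{example}

Call an arc \newword{marked} if it is a $\Sigma$-image of $\Delta$. In
particular, every $\Delta_a$ is marked.

\begin{lemma}\label{lem:chain}
Every infinite chain contains a marked arc.
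\end{lemma}

\begin{proof}
Call an arc $I\subseteq\Delta$ \newword{coarse} if it strictly contains some
$\Delta_a$. By~(4), the $\Delta_a$ are the leaves of a finite binary tree whose
inner nodes are the coarse arcs. Thus each half of a coarse arc is either
coarse or one of the $\Delta_a$, and an infinite chain that starts at a coarse
arc must reach some $\Delta_a$.

It remains to see that every arc is a $\Sigma$-image of a coarse one. The set
$V=\set{M\in\Pi: M*\Delta\text{ is coarse}}$ is finite and contains $1$ and
$F$. We have $VF=V$ and
\[
VL\subseteq V\cup\set{A_a,A_aF:0\le a<n}\subseteq\Sigma V .
\]
So right multiplication by $F$, or by $L$, maps the finite set of cosets
$\set{\Sigma M:M\in V}$ injectively into itself, and therefore permutes it.
Since $F$ and $L$ generate $\Pi$, we get $\Sigma V=\Pi$.
\end{proof}

\section{The cells of an algorithm}\label{sec:cells}

\begin{definition}
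A \newword{wall} is a $\Sigma$-image of $e$; equivalently, it is an edge with
at least one marked arc. The \newword{cells} are the regions into which the
walls cut the plane. Each side of a cell $C$ is a wall, and its arc facing away
from $C$ is an \newword{outer arc} of $C$. We write $\Sigma_C$ for the
stabilizer of $C$ in $\Sigma$.
\end{definition}

The group $\Sigma$ permutes the cells. The triangles of a cell form a subtree
of the dual tree. The edges between these triangles, the \newword{diagonals} of
the cell, are not walls, so both of their arcs are unmarked.

\begin{lemma}\label{lem:cell}
Every cell $C$ consists of finitely many triangles, and $\Sigma_C$ acts
transitively on the sides of $C$.
\end{lemma}

\begin{proof}
An infinite subtree of the dual tree contains an infinite path. By~(3), such a
path in $C$ would give an infinite chain of unmarked arcs, contrary to
Lemma~\ref{lem:chain}. Hence $C$ is finite.

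Let $I\ne J$ be outer arcs of $C$. An element of $\Sigma$ that sends $I$ to $J$
sends $C$ to itself, since a cell is determined by any of its outer arcs.
Suppose there is no such element. Then $I$ and $J$ are not both marked; say $J$
is unmarked. The walls form a single orbit, so some $M\in\Sigma$ sends the edge
of $I$ to the edge of $J$, and necessarily $M*I'=J$. Walking into $C$ through
the first of these edges and out through the second, we obtain a chain
\[
I'=K_0\supset K_1\supset\cdots\supset K_k=J=M*K_0,\qquad k\ge1 .
\]
Its two end terms are unmarked because $J$ is, and the other terms are unmarked
because they belong to diagonals of $C$. The images of this chain under
$1,M,M^2,\ldots$ join up to form an infinite chain of unmarked arcs, again
contrary to Lemma~\ref{lem:chain}.
\end{proof}

\section{The possible indices}\label{sec:index}

\begin{theorem}[{\cite[Theorem~4.1]{panti}}]\label{thm:index}
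For every slow algorithm $T$ we have $[\Pi:\Sigma_T]\le8$. Each of the values
$1,\ldots,8$ is attained, and the index does not determine $\Sigma_T$ up to
isomorphism.
\end{theorem}

\begin{proof}[Proof of the bound]
By~(2), the index is the number of $\Sigma$-orbits of ordered triangles. A cell
$C$ with $m_C$ sides contains $6(m_C-2)$ ordered triangles, on which $\Sigma_C$
acts freely. Every triangle lies in exactly one cell, so
\begin{equation}\tag{$*$}
[\Pi:\Sigma]=\sum_C\frac{6(m_C-2)}{|\Sigma_C|},
\end{equation}
where $C$ runs over representatives of the $\Sigma$-orbits of cells. There are
at most two terms, because every cell is a $\Sigma$-image of one of the two
cells adjacent to~$e$.

The group $\Sigma_C$ preserves a finite subtree of the dual tree, and therefore
its center, which corresponds to a triangle or to an edge. Thus
$|\Sigma_C|\le6$ by~(2), while $m_C\le|\Sigma_C|$ by Lemma~\ref{lem:cell}.
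Each term of $(*)$ is then at most $6-12/m_C\le4$.
\end{proof}

To attain the various values we choose the two cells first, and read off the
algorithm from them.

\begin{proof}[Proof that all values are attained]
Index $1$ is Example~\ref{ex:regular}. In each row of the following table, the
images of the arc under the elements of the group partition the circle.
\[
\begin{array}{c|l|c}
\text{order}&\text{subgroup of $\Pi$}&\text{arc}\\ \hline
2&\text{generated by }x\mapsto -x&[0,\infty]\\
3&\text{generated by }x\mapsto 1-1/x&[0,1]\\
4&\text{generated by }x\mapsto -x\text{ and }x\mapsto 1/x&[0,1]\\
6&\text{generated by }x\mapsto 1-x\text{ and }x\mapsto 1/x&[0,1/2]
\end{array}
\]
Fix $p\in\set{3,4,6}$ and $q\in\set{2,3,4,6}$. As $\Pi$ is transitive on arcs,
suitable conjugates $G,H$ of the groups of orders $p,q$ are such that the
$G$-images of $\Delta'$ partition the circle, and so do the $H$-images of
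$\Delta$. These are the outer arcs of an ideal $p$-gon $P$ and of an ideal
$q$-gon $Q$, lying on opposite sides of $e$; if $q=2$, then $Q$ reduces to $e$.

Let $g$ and $h$ range over the nontrivial elements of $G$ and $H$. The arcs
$g*\Delta'$ partition $\Delta$, and the arcs $h*\Delta$ partition $\Delta'$.
Hence the $(p-1)(q-1)\ge2$ arcs $gh*\Delta$ partition $\Delta$, and the
products $gh$ are the inverse branches of a slow algorithm. Its group $\Sigma$
contains the elements $(g_1h)(g_2h)\m=g_1g_2\m$, which exhaust $G$ because
$p\ge3$. So $\Sigma$ is generated by $G$ and $H$.

If $W$ is an alternating product of $g$'s and $h$'s then, by induction on its
length, one of the two arcs of $W*e$ lies in $g*\Delta'$ if $W$ begins with
$g$, and in $h*\Delta$ if $W$ begins with $h$. For
$W\in\Sigma\setminus(G\cup H)$ there are at least two factors, so this arc lies
in some $g*\Delta'$ or in some $hg*\Delta'\subsetneq h*\Delta$. In that case
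$W*e$ is neither $e$ nor a diagonal of $P$ or $Q$. For $W\in G\cup H$, the
edges $W*e$ are the sides of $P$ and $Q$. We conclude that:
\begin{itemize}
\item[(a)] $P$ is a cell, and so is $Q$ if $q>2$;
\item[(b)] the stabilizer of $e$ in $\Sigma$ lies in $G\cup H$. Hence only the
identity of $\Sigma$ preserves $\Delta$, and $\Delta'$ is marked only when
$q=2$.
\end{itemize}
By~(b), $\Sigma$ acts freely on the outer arcs of these cells, so $\Sigma_P=G$
and, if $q>2$, $\Sigma_Q=H$. For $q>2$ the cells $P,Q$ are in different orbits,
since the outer arcs of $Q$ are marked and those of $P$ are not. For $q=2$ the
group $H$ exchanges the two cells adjacent to $e$, and there is one orbit. In
both cases $(*)$ gives
\[
[\Pi:\Sigma]=\Bigl(6-\frac{12}p\Bigr)+\Bigl(6-\frac{12}q\Bigr).
\]
The pairs $(p,q)=(3,2)$, $(4,2)$, $(6,2)$, $(4,3)$, $(4,4)$, $(6,4)$, $(6,6)$
yield the indices $2,3,\ldots,8$, in this order.

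Finally, $(3,3)$ and $(6,2)$ both yield index $4$. The first group is generated
by elements of order $3$, so it has no quotient of order $2$. The second is
mapped onto $\set{\pm1}$ by the determinant. Hence they are not isomorphic.
\end{proof}

\begin{example}\label{ex:romik}
For $(p,q)=(4,2)$, let $G$ be the stabilizer of the edge from $0$ to $1$, and
let $H$ be generated by $x\mapsto-x$. Then $P$ has vertices $0,1/2,1,\infty$,
and the inverse branches are $LL,LNF,N$. We recover the map of~\cite{romik} on
Pythagorean triples, whose group has index $3$.
\end{example}

\section{The number of tails}\label{sec:tails}

Two irrationals $\beta,\gamma\in\Delta$ are \newword{tail-equivalent} if
$T^s(\beta)=T^t(\gamma)$ for some $s,t\ge0$. The \newword{symbolic orbit}
$a_0a_1\cdots$ of $\beta$ is defined by $T^t(\beta)\in\Delta_{a_t}$. The arcs
$A_{a_0}\cdots A_{a_{t-1}}*\Delta$ contain $\beta$ and decrease strictly, so
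by~(4) they shrink to $\beta$. In particular the symbolic orbit determines the
number, and tail equivalence means that the two symbolic orbits have a common
tail.

\begin{definition}
For $0\le a<n$, let
\[
D_a=\set{M\in\Pi:\Delta_a\subsetneq M*\Delta\subseteq\Delta}.
\]
The \newword{defect} of $T$ is $d=\max_a|D_a\cap\Sigma|$.
\end{definition}

\begin{remark}
This is the integer of~\cite[Definition~5.2]{panti}. Indeed, write
$\Delta_a=B_a*\Delta$ with $B_a$ a word in $L,N$. By (1) and~(4), $D_a$
consists of the elements $B$ and $BF$, with $B$ a proper, possibly empty,
prefix of $B_a$. These are the vertices of the two primitive paths attached
there to $A_a$. Such a vertex lies over the root of the Schreier graph exactly
when it belongs to $\Sigma$.
\end{remark}

\begin{theorem}[{\cite[Theorem~5.3]{panti}}]\label{thm:tails}
For every irrational $\alpha\in\Delta$, the set $(\Sigma*\alpha)\cap\Delta$ is
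the union of at most $d$ tail-equivalence classes.
\end{theorem}

\begin{proof}
Tail-equivalent numbers are in the same $\Sigma$-orbit. So it suffices to show
that among any $\beta_0,\ldots,\beta_d\in(\Sigma*\alpha)\cap\Delta$ two are
tail-equivalent.

Choose $M_r\in\Sigma$ with $M_r*\beta_r=\alpha$. To \newword{advance} the pair
$(M_r,\beta_r)$ is to replace it by $(M_rA_a,T(\beta_r))$, where
$\beta_r\in\Delta_a$. This preserves the equation $M_r*\beta_r=\alpha$ and the
tail class of $\beta_r$. Under repeated advances the arc $M_r*\Delta$ shrinks
to $\alpha$, by the first paragraph of this section and the continuity of the
initial $M_r$.

Advance each pair until $M_r*\Delta\subseteq\Delta$. From now on all these arcs
belong to the chain of $\alpha$ in~(4), so any two are nested. Fix an arc $J$
of that chain which is strictly contained in every $M_r*\Delta$, and advance
each pair to the last stage at which $J\subsetneq M_r*\Delta$. Renumber so that
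$M_0*\Delta$ is a largest one among the resulting arcs, and let
$\beta_0\in\Delta_a$. One more advance would replace $M_0*\Delta$ by
$M_0*\Delta_a$. Therefore
\[
M_0*\Delta_a\subseteq J\subsetneq M_r*\Delta\subseteq M_0*\Delta
\qquad(0\le r\le d).
\]
Thus all the elements $M_0\m M_r$ lie in $D_a\cap\Sigma$, which has at most $d$
members. It follows that $M_r=M_s$ for some $r\ne s$, and then
$\beta_r=\beta_s$. The two numbers from which these were obtained are
tail-equivalent.
\end{proof}

\begin{example}
In Example~\ref{ex:romik} every $D_a$ is contained in $\set{1,F,L,LF}$. We have
$F\notin\Sigma$ by~(b), and $L,LF\notin\Sigma$ because the edge from $0$ to $1$
is a diagonal of $P$. Hence $d=1$, and Serret's theorem holds for this map, as
noted in~\cite[\S5]{panti}. For an algorithm with $d=6$ that attains the bound
of Theorem~\ref{thm:tails}, see~\cite[Example~5.4]{panti}.
\end{example}

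\end{document}
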